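\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\let\leq\leqslant
\let\geq\geqslant
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Coxeter polytopes without the angle $\pi/3$]
{Sharp dimension bounds for hyperbolic Coxeter polytopes without the angle $\pi/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-volume hyperbolic Coxeter polytope with no dihedral angle $\pi/3$ has dimension at most $9$, and at most $8$ if the angle $\pi/4$ is absent as well. Both bounds are attained. This determines the maximal dimension for every set of admissible angles that contains $\pi/2$ and omits $\pi/3$. The proof selects mutually orthogonal facets and ridges far from an interior point and uses cusp geometry to show that their distances cannot all be realized.
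\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A discrete group generated by reflections of hyperbolic space $\HH^n$ is encoded by its chamber, a convex polytope whose dihedral angles have the form $\pi/k$. Such a polytope is a \emph{Coxeter polytope}. The integers $k\geq2$ are its \emph{labels}; they are the exponents in the defining relations $(s_is_j)^k=1$ of the group. All polytopes in this paper have finite volume and dimension $n\geq2$.

Coxeter polytopes are plentiful in dimensions $2$ and $3$, but they do not exist in high dimensions. Vinberg proved $n\leq29$ in the compact case \cite{Vinberg1984}. Prokhorov, using an inequality of Khovanskii, proved $n\leq995$ in general \cite{Prokhorov,Khovanskii}. Guo and Zheng recently lowered the general bound to $81$ \cite{GuoZheng}, and Kolpakov has given the bounds $57$ in general and $17$ in the compact case \cite{KolpakovLP}. The known examples stop at dimension $21$ \cite{Borcherds}, and the compact ones at dimension $8$ \cite{Bugaenko}.

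The problem can be posed for any prescribed set of angles. For $A\subseteq\{2,3,4,\ldots\}$, let $D(A)$ be the largest dimension of a Coxeter polytope with all labels in $A$. For right-angled polytopes, Potyagailo and Vinberg proved $8\leq D(\{2\})\leq14$ \cite{PV}, Dufour improved the upper bound to $12$ \cite{Dufour}, and Kolpakov proved $D(\{2\})=8$ \cite{KolpakovRA}. We compute $D(A)$ for every set that contains $2$ and omits $3$.

\begin{thm}\label{thm:main}
Suppose that $2\in A$ and $3\notin A$. Then
\[
D(A)=\begin{cases}9,&4\in A,\\ 8,&4\notin A.\end{cases}
\]
\end{thm}

A Coxeter polytope is \emph{even} if all its labels are even.

\begin{cor}\label{cor:even}
Every Coxeter polytope of dimension at least $10$ has a dihedral angle $\pi/3$. Even Coxeter polytopes exist in $\HH^n$ if and only if $n\leq9$.
\end{cor}

No arithmeticity is assumed, and the labels may be arbitrarily large. The theorem does not settle the unrestricted problem, and it does not lower the bounds for polytopes that have an angle $\pi/3$. It shows that this single angle is responsible for every example above dimension $9$.

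The proof starts from an interior point $o$. Choosing a face farthest from $o$ is an idea of Nikulin \cite{Nikulin}, developed by Bogachev in the method of the outermost edge \cite{Bogachev}. Kolpakov iterates the choice of a farthest facet in the right-angled case \cite{KolpakovRA}, and uses projections onto the components of a farthest vertex in the compact case \cite{KolpakovLP}. We build on these ideas. Our process selects, one after another, mutually orthogonal \emph{blocks}: single facets, or pairs of facets meeting at an acute angle. Each block contributes a definite amount to $\sinh^2$ of the distance from $o$ to the final face. We then bound the same quantity from above, using the geometry of that face, and find that the contributions do not fit.

The new points are the selection rule and the estimates at cusps. Pairs are compared with single facets by a piecewise linear weight, but with each other by a quadratic one. With this rule, three of the estimates in dimension $10$ are exact sums of squares. The contradiction in those cases comes only from the fact that $o$ is an interior point rather than a point at infinity. The example in dimension $9$ is built from the extended Hamming code. No computer calculation is used.

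Sharp bounds are known under a few other hypotheses. Noncompact arithmetic polytopes have dimension at most $21$ \cite{Esselmann}. Compact right-angled polytopes have dimension at most $4$ \cite{PV}, and so do ideal right-angled ones \cite{KolpakovRA}. Bredon has studied restrictions on the angles for polytopes with mutually intersecting facets \cite{Bredon}.

Section~\ref{sec:prelim} fixes notation and reduces the upper bounds to dimensions $10$ and $9$. Section~\ref{sec:selection} defines the selection rule. Section~\ref{sec:finite} treats the cases in which the process ends at a compact edge or a vertex, and Section~\ref{sec:cusp} treats edges with an ideal endpoint. Section~\ref{sec:example} constructs the example, and Section~\ref{sec:conclusion} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic Coxeter polytopes}
We work in the Lorentz space $\mathbb E^{n,1}$. A polytope $P$ is given by inequalities $\ip{\cdot}{e_i}\leq0$, where the $e_i$ are the outward unit normals of its facets. We call the indices $i$ \emph{nodes} and put $g_{ij}=-\ip{e_i}{e_j}$ for $i\neq j$. Thus $g_{ij}=\cos(\pi/k)$ if the two facets meet with label $k$, and $g_{ij}\geq1$ otherwise. Two nodes are \emph{orthogonal} if $g_{ij}=0$, \emph{attached} if $g_{ij}>0$, and \emph{disjoint} if $g_{ij}\geq1$. Attached nodes are joined in the Coxeter diagram.

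A set $S$ of nodes is \emph{elliptic} if its Gram matrix $G_S$ is positive definite. It is \emph{parabolic} if every connected component has a singular positive semidefinite Gram matrix. We use the following standard facts.

\begin{thm}[{\cite[Sections 2--4]{Vinberg1985}}]\label{thm:faces}
Let $P\subset\HH^n$ be an acute-angled polytope of finite volume.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The faces meeting $\HH^n$ correspond to the elliptic sets $S$, and the face $F_S$ has codimension $|S|$.
\item The ideal vertices correspond to the parabolic sets of rank $n-1$.
\item Every edge has two endpoints, finite or ideal. Every face of dimension at least two is an acute-angled polytope of finite volume, and its diagram is connected.
\end{enumerate}
\end{thm}

\subsection{Diagrams without the label three}
From now on $P$ is a Coxeter polytope with no label $3$. Put $c=1/\sqrt2$. Then
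\begin{equation}\label{eq:gap}
g_{ij}=0\quad\text{or}\quad g_{ij}\geq c .
\end{equation}
A \emph{pair} is a set $\{x,y\}$ of nodes with $0<g_{xy}<1$. A \emph{single} is a set consisting of one node, and a \emph{block} is a single or a pair. By the classification of elliptic and parabolic diagrams, the connected elliptic sets are exactly the blocks. The connected parabolic sets are $\wt A_1$, which has two nodes with $g=1$, and $\wt C_2$, which is a path of three nodes with both labels $4$.

Fix a node $x$. The facets of $F_{\{x\}}$ correspond to the nodes $y$ with $g_{xy}<1$. Call such a facet \emph{tilted} if $g_{xy}>0$. The next lemma is close to the results of Borcherds and Allcock on Coxeter faces \cite{Allcock}.

\begin{lem}\label{lem:facet}
In $F_{\{x\}}$, two tilted facets are disjoint, a tilted facet is orthogonal to or disjoint from an untilted one, and two untilted facets have the same inner product as in $P$. In particular, if $n\geq3$, then $F_{\{x\}}$ is a Coxeter polytope whose labels are $2$ or labels of $P$.
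\end{lem}
\begin{proof}
The unit normal of $y$ in $F_{\{x\}}$ is $(e_y+g_{xy}e_x)/\sqrt{1-g_{xy}^2}$. The quantity $g_{yz}$ is therefore replaced by
\[
\frac{g_{yz}+g_{xy}g_{xz}}{\sqrt{(1-g_{xy}^2)(1-g_{xz}^2)}} .
\]
All the assertions follow from \eqref{eq:gap}.
\end{proof}

By passing to faces, the upper bounds in Theorem~\ref{thm:main} reduce to excluding two situations:
\begin{enumerate}[leftmargin=4em]
\item[(H10)] $n=10$ and $P$ has no label $3$;
\item[(H9)] $n=9$ and $P$ has no label $3$ or $4$.
\end{enumerate}
In Sections~\ref{sec:selection}--\ref{sec:cusp} we assume that one of them holds.

\subsection{Heights and projections}
Fix a timelike vector $o$ representing an interior point of $P$. The \emph{height} of a node is $t_i=-\ip{o}{e_i}>0$. For an elliptic set $S$, write $o=o_S-p_S$, where $p_S$ lies in the span of the normals of $S$ and $o_S$ is orthogonal to it. The coefficients of $p_S$ are the entries of $G_S^{-1}t$. They are positive, so $o_S$ represents a point in the relative interior of $F_S$. Define
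\[
Q(S)=\ip{p_S}{p_S}=t^TG_S^{-1}t,\qquad N(S)=-\ip{o_S}{o_S}.
\]
The function $Q$ is additive over components. Since $o$ is timelike,
\begin{equation}\label{eq:strict}
N(S)=Q(S)-\ip oo>Q(S).
\end{equation}
For a single, $Q(\{x\})=t_x^2$. For a pair $K=\{x,y\}$ with $g=g_{xy}$,
\begin{equation}\label{eq:Qpair}
Q(K)=\frac{t_x^2+t_y^2+2gt_xt_y}{1-g^2}\geq(\sqrt2\,t_x+t_y)^2+t_y^2 .
\end{equation}
Equality holds for the label $4$, and the last expression is symmetric in $x$ and $y$.

\begin{lem}\label{lem:CS}
Let $S$ be elliptic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\zeta=\sum\zeta_ie_i$ is timelike and involves only nodes orthogonal to $S$, then $-\ip\zeta\zeta\,N(S)\leq(\sum\zeta_it_i)^2$.
\item Suppose that a node $z\notin S$ is attached to only one component $K$ of $S$. Write $e_z=\eta-\xi$, with $\xi$ in the span of $K$ and $\eta$ orthogonal to $S$. If $\tau^2=\ip\xi\xi-1>0$ and $\tau>0$, then
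\[
\tau\sqrt{N(S)}\leq t_z+\sqrt{1+\tau^2}\,\sqrt{Q(K)} .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Apply the reverse Cauchy--Schwarz inequality to $o_S$ and $\zeta$, respectively to $o_S$ and $\eta$. In the second case $\ip\eta\eta=-\tau^2$ and $-\ip{o_S}{\eta}=t_z+\ip{p_K}{\xi}$.
\end{proof}

If $K=\{x,y\}$ has angle $\theta$, the vector $\xi$ in (ii) satisfies
\begin{equation}\label{eq:xi}
\ip\xi\xi=\frac{g_{zx}^2+g_{zy}^2+2g_{zx}g_{zy}\cos\theta}{\sin^2\theta}.
\end{equation}

\section{The selection of blocks}\label{sec:selection}

\subsection{The weights}
The \emph{weight} of a single is $\varphi(\{x\})=t_x$. For a pair $K=\{x,y\}$ define
\[
\Phi(K)=\min\{t_x+\sqrt2\,t_y,\ t_y+\sqrt2\,t_x\},\qquad
\varphi(K)=\max\bigl\{\Phi(K),\sqrt{Q(K)/2}\bigr\}.
\]
If $t_x\geq t_y$, then $\Phi(K)=t_x+\sqrt2\,t_y\leq(1+\sqrt2)t_x$, and \eqref{eq:Qpair} gives $Q(K)\geq\Phi(K)^2+t_x^2$. Hence every pair satisfies
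\begin{equation}\label{eq:weights}
\varphi(K)>\max\{t_x,t_y\},\qquad
\gamma\,\varphi(K)^2\leq Q(K)\leq2\varphi(K)^2,
\end{equation}
where $\gamma=4-2\sqrt2$. We shall use $\gamma>1.171$ and $\gamma^{-1/2}<0.924$.

\subsection{The rule}
Put $S_0=\emptyset$. Suppose that $S_{j-1}$ has been defined and that its face has dimension at least two. A node or a block is \emph{available at step $j$} if it is orthogonal to $S_{j-1}$. Let $f_j$ be the largest weight of an available block, and choose a block $K_j$ as follows.
\begin{itemize}
\item If no available pair has weight $f_j$, let $K_j$ be an available single of weight $f_j$.
\item Otherwise let $K_j$ be an available pair for which $Q$ is largest.
\end{itemize}
Put $S_j=S_{j-1}\cup K_j$ and $Q_j=Q(K_j)$. The choices do not change if $o$ is rescaled. Part (i) of the next lemma shows that available nodes exist at every step.

\begin{lem}\label{lem:rule}
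\begin{enumerate}[label=\textup{(\roman*)}]
\item If $z\notin S_j$ and $S_j\cup\{z\}$ is elliptic, then $z$ is orthogonal to $S_j$. Thus the facets of $F_{S_j}$ are the nodes orthogonal to $S_j$, with unchanged inner products and heights.
\item Let $i\leq j$. Then $Q_i\geq f_j^2$ if $K_i$ is a single, and $Q_i\geq\gamma f_j^2$ if $K_i$ is a pair.
\item If a pair $K$ is available at step $j$, then $Q_i\geq\frac12|K_i|\,Q(K)$ for all $i\leq j$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), we may assume by induction that $z$ is available at step $j$. If $K_j$ is a pair, then $z$ is not attached to it, since no connected elliptic set has three nodes. If $K_j=\{x\}$ and $z$ is attached to $x$, then $\{x,z\}$ is an available pair of weight greater than $t_x=f_j$, which is impossible.

A block available at step $j$ is available at every earlier step, so $f_i\geq f_j$. Parts (ii) and (iii) now follow from the rule and \eqref{eq:weights}.
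\end{proof}

By \eqref{eq:strict}, at every step we have
\begin{equation}\label{eq:budget}
N(S_j)>Q_1+\cdots+Q_j .
\end{equation}
This is the inequality we shall contradict.

Let $r$ be the last step. Write $F=F_{S_{r-1}}$ and $N=N(S_{r-1})$. The process ends in one of three ways:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim F=2$ and $K_r$ is a single;
\item $\dim F=3$ and $K_r$ is a pair;
\item $\dim F=2$ and $K_r$ is a pair.
\end{enumerate}
In cases (a) and (b), $S_r$ defines an edge, denoted by $E$. In case (c) it defines a finite vertex.

\section{Compact edges and finite vertices}\label{sec:finite}

\subsection{Polygons with at least four sides}

\begin{lem}\label{lem:polygon}
Let a hyperbolic polygon of finite area have at least four sides, and let a vector of norm $-M$ represent an interior point. Suppose that all sides have height at most $1$. Let $0<f\leq1$, and suppose that each vertex is of one of the following kinds:
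\begin{enumerate}[label=\textup{(\roman*)}]
\item a right angle, at least one of whose sides has height at most $f$;
\item an ideal vertex;
\item an angle at most $\pi/4$, whose sides have heights $t\geq t'$ with $t+\sqrt2\,t'\leq f$.
\end{enumerate}
Then $M<3+f^2$.
\end{lem}
\begin{proof}
Put $u=f^2$ and suppose that $M\geq3+u$. Center the Klein model at the given point. The Euclidean exterior angles $\psi$ of the polygon add up to $2\pi$. At a vertex whose sides have heights $t,t'$ and inner product $-g$,
\[
\cos\psi=\frac{tt'-gM}{\sqrt{(M+t^2)(M+t'^2)}} .
\]
Put
\[
\alpha=\frac{f}{\sqrt{(4+u)(3+2u)}},\qquad \beta=\frac{2+u}{4+u}\leq\frac35 .
\]
At a vertex of kind (i), $\cos\psi\leq\alpha$. At a vertex of kind (ii), $\cos\psi\leq-(M-1)/(M+1)\leq-\beta$.

At a vertex of kind (iii), put $p=\sqrt2\,tt'$. Then $p\leq u/4$ and $t^2+t'^2\leq u-2p$. Bounding the denominator by the arithmetic mean of its factors, we get
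\[
\cos\psi\leq-c\,\frac{M-p}{M-p+u/2}\leq-c\,\frac{3+3u/4}{3+5u/4}\leq-\frac{15c}{17}<-\beta .
\]

The identity
\[
(2+u)^2(3+2u)-9u(4+u)=2(1-u)(6-2u-u^2)
\]
shows that $3\alpha\leq\beta$. Therefore $\alpha\leq1/5$ and $3\arcsin\alpha<\arcsin\beta$. If there are at least five vertices, the angles $\psi$ add up to at least $5\arccos(1/5)>2\pi$. If there are four, at least one is not a right angle, and the sum is at least $2\pi-3\arcsin\alpha+\arcsin\beta>2\pi$. Both are impossible.
\end{proof}

\begin{prop}\label{prop:compact}
In case \textup{(a)} the edge $E$ has an ideal endpoint. Under \textup{(H10)} the same is true in case \textup{(b)}.
\end{prop}
\begin{proof}
Suppose that both endpoints are finite. By Lemma~\ref{lem:rule}(i), the two nodes cutting them out are orthogonal to $S_r$.

In case (a), the polygon $F$ has right angles at both ends of $E$, so it has at least four sides. Rescale so that $f_r=1$. Lemma~\ref{lem:polygon} with $f=1$ gives $N<4$. But $S_{r-1}$ has at least seven nodes, so Lemma~\ref{lem:rule}(ii) and \eqref{eq:budget} give $N>7\gamma/2>4$.

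In case (b), choose $x\in K_r$ and consider the polygon $F_{S_{r-1}\cup\{x\}}$, with the vector $o_{S_{r-1}\cup\{x\}}$. This polygon also has right angles at both ends of $E$. Rescale so that $Q_r=1$; then $f_r<1$. An untilted side has height at most $f_r$. A tilted side $y$ has squared height $Q(\{x,y\})-t_x^2\leq1$. By Lemma~\ref{lem:facet}, two tilted sides have no common finite vertex, and a finite vertex with a non-right angle comes from an available pair of untilted sides. Lemma~\ref{lem:polygon} therefore applies with $f=f_r$ and gives $N<3+f_r^2$.

Under (H10), the set $S_{r-1}$ has seven nodes, so one of its blocks is a single. This block contributes at least $f_r^2$ to \eqref{eq:budget}. By Lemma~\ref{lem:rule}(iii), the other six nodes contribute at least $3$. This is a contradiction.
\end{proof}

\subsection{Three nodes}
We write $(2,4,5)$ for the diagram on three nodes with these labels.

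\begin{lem}\label{lem:three}
Suppose that $K_r$ is a pair. Let a pair $K=\{x,y\}$ and a node $z$ attached to $K$ be available at step $r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $z$ is disjoint from $y$ and $t_z\leq\varphi(K)$, then $N\leq4Q(K)$.
\item If $z$ is disjoint from $y$, and $K=K_r$ has label at least $5$, then $N<3Q_r$.
\item If $z$ is disjoint from neither $x$ nor $y$, then $N<3Q_r$, unless $\{x,y,z\}$ is $\wt C_2$ or $(2,4,5)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The vector $\zeta=3\sqrt2\,e_x+7e_y+5e_z$ has $\ip\zeta\zeta\leq92-42-70=-20$. Put $a=\sqrt2\,t_x+t_y$, so that $a^2+t_y^2\leq Q(K)$. Lemma~\ref{lem:CS}(i) gives
\[
\sqrt{20N}\leq3a+4t_y+5t_z .
\]
If $t_z\leq\Phi(K)\leq a$, the right-hand side is at most $8a+4t_y\leq\sqrt{80\,Q(K)}$. Otherwise $t_z\leq\sqrt{Q(K)/2}$, and it is at most $(5+5c)\sqrt{Q(K)}<\sqrt{80\,Q(K)}$.

(ii) Apply Lemma~\ref{lem:CS}(ii) to $S_r$ and $z$. By \eqref{eq:xi}, $\tau\geq\cot(\pi/5)$. Moreover $t_z\leq f_r<0.924\sqrt{Q_r}$. The ratio $(0.924+\sqrt{1+\tau^2})/\tau$ decreases in $\tau$ and is less than $2$ at $\tau=\cot(\pi/5)$. Hence $N+Q_r<4Q_r$.

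(iii) Unless it is $\wt C_2$, the set $\{x,y,z\}$ is the diagram of a compact hyperbolic triangle. Project $o_{S_{r-1}}$ to the Lorentzian span of its normals. The projection has norm $-M$ with $M\geq N$, and the three heights are unchanged. At least two vertices of the triangle are given by pairs. Each of them lies at a distance $\rho$ from the projected point with $\sinh^2\rho\leq Q_r/M$. If $\ell$ is the distance between these two vertices, then
\[
N\leq\frac{Q_r}{\sinh^2(\ell/2)}=\frac{2Q_r}{\cosh\ell-1}.
\]
Let $\theta_1,\theta_2\leq\pi/4$ be the angles at the two vertices and $\theta_3$ the third angle. Then
\[
\cosh\ell=\frac{\cos\theta_1\cos\theta_2+\cos\theta_3}{\sin\theta_1\sin\theta_2}.
\]
Outside the two excluded diagrams this is at least $\sqrt3$. Since $\sqrt3>5/3$, we get $N<3Q_r$.
\end{proof}

\begin{prop}\label{prop:vertex}
Under \textup{(H9)}, cases \textup{(b)} and \textup{(c)} do not occur. Under \textup{(H10)}, case \textup{(c)} does not occur.
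\end{prop}
\begin{proof}
Assume (H9) and let $K_r$ be a pair. The diagram of $F$ is connected, so some available node is attached to $K_r$. Parts (ii) and (iii) of Lemma~\ref{lem:three} give $N<3Q_r$. Since $|S_{r-1}|\geq6$, this contradicts Lemma~\ref{lem:rule}(iii) and \eqref{eq:budget}.

Now assume (H10) and case (c). Here $|S_{r-1}|=8$, so $N>4Q_r$. Let $K$ be an available pair of weight $f_r$; one exists by the rule, and $Q(K)\leq Q_r$. By Lemma~\ref{lem:three}(i), no side of $F$ is disjoint from a node of $K$. Hence $F$ is a compact triangle, and by Lemma~\ref{lem:three}(iii) it has type $(2,4,5)$. Name its nodes $x,y,z$ so that $g_{xy}=\cos(\pi/5)$, $g_{yz}=c$ and $g_{xz}=0$.

To exclude this triangle we use the preceding block $K'=K_{r-1}$. Put
\[
(R,w)=\begin{cases}(\{x,y\},z),&K'\text{ a single},\\ (\{y,z\},x),&K'\text{ a pair}.\end{cases}
\]
Let $v$ be the unit vector of the vertex $S_{r-1}\cup R$. The face defined by $S_{r-2}\cup R$ contains $v$ and has dimension $|K'|$. If $K'$ is a pair, this face is a polygon and has a side $q\notin K'$. If $K'$ is a single, it is an edge. Its second endpoint is then finite, because no parabolic diagram has a label $5$, and it is cut out by a node $q$. In both cases $q$ is orthogonal to $S_{r-2}\cup R$ and does not contain $v$. In particular $q\neq w$ and $t_q\leq f_{r-1}$.

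Write $e_q=\tau v-\xi$ and $e_w=\tau_0v-\xi_0$, where $\xi$ lies in the span of $K'$ and $\xi_0$ in the span of $R$. Both $\tau$ and $\tau_0$ are positive. Therefore $g_{qw}=\tau\tau_0>0$, and \eqref{eq:gap} gives $\tau\tau_0\geq c$. Lemma~\ref{lem:CS}(ii), applied to $S_{r-1}\cup R$ and $q$, gives
\begin{equation}\label{eq:collar}
\tau\sqrt N\leq f_{r-1}+\sqrt{1+\tau^2}\,\sqrt{Q_{r-1}} .
\end{equation}
For $\kappa>0$, the function $\tau/(\kappa+\sqrt{1+\tau^2})$ increases with $\tau$.

If $K'$ is a pair, \eqref{eq:xi} gives $\tau_0^2=\cos(2\pi/5)$, so $\tau^2\geq(1+\sqrt5)/2$. Since $f_{r-1}<0.924\sqrt{Q_{r-1}}$, inequality \eqref{eq:collar} yields
\[
\sqrt{Q_{r-1}/N}>\frac{1.272}{0.924+1.6181}>\frac12 .
\]
By Lemma~\ref{lem:rule}(iii), $Q_1+\cdots+Q_{r-1}\geq4Q_{r-1}>N$, contrary to \eqref{eq:budget}.

If $K'$ is a single, then $\tau_0^2=1/\sqrt5$, so $\tau^2\geq\sqrt5/2$. Since $f_{r-1}^2=Q_{r-1}$, we obtain
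\[
\frac{Q_{r-1}}N>\Bigl(\frac{1.057}{2.456}\Bigr)^2>\frac2{11}.
\]
By Lemma~\ref{lem:rule}(ii), the eight nodes of $S_{r-1}$ contribute at least $(2+3\gamma)Q_{r-1}$, because the number of singles among them is even and positive. As $2+3\gamma>11/2$, this again contradicts \eqref{eq:budget}.
\end{proof}

\section{Cusp geometry and unbounded edges}\label{sec:cusp}

In this section $S_r$ defines an edge $E$ with an ideal endpoint, represented by a future null vector $\delta$. We have $|S_r|=n-1$.

\subsection{The partners of the blocks}

\begin{lem}\label{lem:partner}
The parabolic diagram of $\delta$ has components $K_j\cup\{a_j\}$, $1\leq j\leq r$. For each $j$, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K_j=\{x\}$, the component is $\wt A_1$, and $t_{a_j}\leq t_x$.
\item $K_j=\{x,y\}$, the component is $\wt C_2$ with middle node $y$, and $t_{a_j}\leq t_x$.
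\end{enumerate}
\end{lem}
\begin{proof}
The parabolic diagram has rank $n-1$ and contains the elliptic set $S_r$. So $S_r$ omits exactly one node from each component. Suppose that it omits the middle node of a $\wt C_2$. Then the two ends are singles $K_i,K_j$ with $i<j$, and the middle node forms a pair with $K_i$ that is available at step $i$. This contradicts \eqref{eq:weights} and the rule.

Thus each component contains exactly one block, and $a_j$ is available at step $j$. In (i) the inequality is $t_{a_j}\leq f_j$. In (ii) it follows from $Q(\{a_j,y\})\leq Q_j$, since both pairs have label $4$.
\end{proof}

Define a unit vector $\xi_j$ by $\xi_j=e_x$ in case (i) and $\xi_j=e_x+\sqrt2\,e_y$ in case (ii). Then
\begin{equation}\label{eq:null}
e_{a_j}+\xi_j=\lambda_j\delta,\qquad\lambda_j>0 .
\end{equation}
Put $u_j=-\ip{o}{\lambda_j\delta}$. By Lemma~\ref{lem:partner},
\begin{equation}\label{eq:u}
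u_j=\begin{cases}
t_{a_j}+t_x\leq2t_x,&\text{in case (i)},\\
t_{a_j}+t_x+\sqrt2\,t_y\leq2t_x+\sqrt2\,t_y,&\text{in case (ii)}.
\end{cases}
\end{equation}
Under (H9) there is no $\wt C_2$, so $S_r$ consists of eight singles. Under (H10) it has nine nodes, so at least one block is a single.

\subsection{One ideal endpoint}

\begin{prop}\label{prop:one}
The second endpoint of $E$ is not finite.
\end{prop}
\begin{proof}
Suppose that it is cut out by a node $z$. By Lemma~\ref{lem:rule}(i), $z$ is available at every step. Rescale $\delta$ and $o$ so that $\ip\delta{e_z}=\ip\delta o=-1$, and put $s=t_z$. The plane orthogonal to $S_r$ is spanned by $\delta$ and $e_z$. Hence $o_{S_r}=(1+s)\delta+e_z$, and \eqref{eq:budget} reads
\begin{equation}\label{eq:one}
Q_1+\cdots+Q_r<N(S_r)=1+2s .
\end{equation}
By \eqref{eq:null} and \eqref{eq:gap}, $u_j=\lambda_j=g_{za_j}\geq c$. If $\lambda_j<1$, then $\{z,a_j\}$ is a pair available at step $j$. We now bound each $Q_j$ from below, writing $d=t_{a_j}$.

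\smallskip\noindent\emph{Singles.}
Let $K_j=\{x\}$. Then $Q_j\geq s^2$. If $\lambda_j\geq1$, then also $Q_j\geq1/4$. If $\lambda_j<1$, then $t_x\geq d+\sqrt2\,s$ or $t_x\geq s+\sqrt2\,d$. Using $d\geq c-t_x$, we find respectively
\[
Q_j\geq\frac{(1+2s)^2}8\qquad\text{or}\qquad
Q_j\geq\frac{(1+s)^2}{(1+\sqrt2)^2}\geq\frac{(1+s)^2}6 .
\]
The three lower bounds $1/4$, $(1+2s)^2/8$ and $(1+s)^2/6$ exceed $2s-4s^2$ by $(1-4s)^2/4$, $(1-6s)^2/8$ and $(1-5s)^2/6$. In every case, therefore,
\begin{equation}\label{eq:single}
Q_j\geq\max\Bigl\{s^2,\ \frac{1+2s}8,\ 2s-4s^2\Bigr\}.
\end{equation}

\smallskip\noindent\emph{Pairs.}
Let $K_j=\{x,y\}$ with middle node $y$. We claim that
\begin{equation}\label{eq:pair}
Q_j\geq\min\bigl\{\tfrac14+s^2,\ \tfrac12\bigr\}.
\end{equation}
Put $X=\sqrt2\,t_x+t_y$ and $Y=\sqrt2\,d+t_y$. Then $Q_j=X^2+t_y^2$, $X\geq Y$, and $X+Y=\sqrt2\,\lambda_j\geq1$. If $\lambda_j\geq1$, then $Q_j\geq X^2\geq1/2$. If $t_y\geq s$, the claim follows from $X\geq1/2$.

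So let $\lambda_j<1$ and $t_y<s$. By the rule and \eqref{eq:Qpair},
\[
Q_j\geq Q(\{z,a_j\})\geq(\sqrt2\,d+s)^2+s^2 .
\]
This proves the claim if $\sqrt2\,d+s\geq1/2$. Otherwise $t_y<s<1/2$ and $X\geq1-Y>1/2+s-t_y$. Then
\[
Q_j>\bigl(\tfrac12+s-t_y\bigr)^2+t_y^2=\tfrac14+s^2+(s-t_y)(1-2t_y)>\tfrac14+s^2 .
\]

\smallskip\noindent\emph{The sum.}
Under (H9), the eight singles contribute at least $1+2s$ by \eqref{eq:single}.

Under (H10), set one single aside. If $s\leq1/2$, the other blocks contribute at least $(1+4s^2)/8$ per node, by \eqref{eq:single} and \eqref{eq:pair}. The total is then at least $(2s-4s^2)+(1+4s^2)=1+2s$. If $s>1/2$, they contribute at least $1/4$ per node, and the total is at least $s^2+2\geq1+2s$. Each case contradicts \eqref{eq:one}.
\end{proof}

\subsection{Two ideal endpoints}

\begin{prop}\label{prop:two}
The second endpoint of $E$ is not ideal.
\end{prop}
\begin{proof}
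Suppose that it is represented by $\delta'$, with $\ip\delta{\delta'}=-1$. We use primes for the data of Lemma~\ref{lem:partner} at $\delta'$. Put
\[
M=N(S_r)=2\ip o\delta\ip o{\delta'},\qquad\Lambda_j=\lambda_j\lambda_j' .
\]
Then $u_ju_j'=\Lambda_jM/2$. The facet $a_j$ contains $\delta$ but not $\delta'$, so $a_j\neq a_l'$ for all $j,l$. By \eqref{eq:null},
\begin{equation}\label{eq:cross}
g_{a_ja_l'}=\lambda_j\lambda_l'\quad(j\neq l),\qquad
g_{a_ja_j'}=\Lambda_j-\ip{\xi_j}{\xi_j'} .
\end{equation}
We shall prove that $Q_1+\cdots+Q_r\geq M$, contrary to \eqref{eq:budget}.

\smallskip\noindent\emph{Contributions of the blocks.}
For a single, $\ip{\xi_j}{\xi_j'}=1$ and $u_ju_j'\leq4Q_j$. Hence $Q_j\geq\Lambda_jM/8$, where $\Lambda_j=1$ or $\Lambda_j\geq1+c$. This already settles (H9), so assume (H10).

For a pair with the same middle node at both cusps, $\Lambda_j\geq1$ and $u_ju_j'\leq2Q_j$. Hence $Q_j\geq M/4$.

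Now let $K_j=\{x,y\}$ have middle node $y$ at $\delta$ and middle node $x$ at $\delta'$. Then $\ip{\xi_j}{\xi_j'}=c$, so $\Lambda_j=c$ or $\Lambda_j\geq2c$. By \eqref{eq:u},
\[
u_j\leq U:=2t_x+\sqrt2\,t_y,\qquad u_j'\leq U':=2t_y+\sqrt2\,t_x .
\]
Direct expansion gives
\begin{equation}\label{eq:UU}
Q_j=U^2+U'^2-\sqrt2\,UU'=\frac{(U+\sqrt2\,U')^2+(2t_x-\sqrt2\,t_y)^2}{10}.
\end{equation}
The first expression shows that $Q_j\geq(2-\sqrt2)\Lambda_jM/2$. This exceeds $M/4$ if $\Lambda_j\geq2c$. Call the pair \emph{critical} if $\Lambda_j=c$; in that case $Q_j>0.207M$.

Thus every block that is not critical contributes at least $M/8$ per node. Let $k\leq4$ be the number of critical pairs, and fix a single $K_i$. We have
\[
\frac{Q_1+\cdots+Q_r}M\geq\frac98-0.043\,k+\frac{\Lambda_i-1}8 .
\]
The right-hand side exceeds $1$ unless $k\in\{3,4\}$ and $\Lambda_i=1$, which we now assume.

\smallskip\noindent\emph{Critical pairs.}
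Let $K_j$ be critical. By \eqref{eq:cross}, the numbers $\lambda_j\lambda_i'$ and $\lambda_i\lambda_j'$ are nonzero values of $g$. Their product is $\Lambda_i\Lambda_j=c$, so both lie in $[c,1]$. We have
\[
\cos\tfrac\pi5\cos\tfrac\pi6<c<\min\bigl\{\cos\tfrac\pi5\cos\tfrac\pi7,\ \cos^2\tfrac\pi6\bigr\}.
\]
Hence $c$ is not a product of two cosines $\cos(\pi/m)$ with $m\geq5$, and the two numbers are $c$ and $1$ in some order.

The order is the same for all critical pairs. Indeed, if $\lambda_j\lambda_i'=\lambda_i\lambda_l'=c$ with $j\neq l$, then $g_{a_ja_l'}=1/2$, contrary to \eqref{eq:gap}. After exchanging the cusps if necessary, we may assume that $\lambda_j\lambda_i'=c$ and $\lambda_i\lambda_j'=1$ for every critical $j$.

Write $u=u_i$ and $u'=u_i'$. Since $\lambda_i\lambda_i'=1$, we have $M=2uu'$, and $u_j=cu$, $u_j'=u'$ for critical $j$. By \eqref{eq:u} and the second expression in \eqref{eq:UU},
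\[
Q_i\geq\frac{u^2}4,\qquad Q_j\geq\frac{(u+2u')^2}{20}\quad(j\text{ critical}).
\]
If $k=4$, then
\[
Q_1+\cdots+Q_r-M\geq\frac{u^2}4+\frac{(u+2u')^2}5-2uu'=\frac{(3u-4u')^2}{20}\geq0 .
\]
If $k=3$, the two remaining nodes contribute at least $M/4$, and
\[
Q_1+\cdots+Q_r-M\geq\frac{8u^2-18uu'+12u'^2}{20}>0 .\qedhere
\]
\end{proof}

\section{An example in dimension nine}\label{sec:example}

Let $\mathcal H\subset\{0,1\}^8$ be the extended Hamming code. It has $16$ words, and its nonzero weights are $4$ and $8$. The set $c(\mathcal H+2\mathbb Z^8)$ is the lattice $E_8$, with minimal squared norm $2$ and covering radius $1$ \cite[Chapters 4 and 5]{CS}. In the upper half-space model of $\HH^9$, define
\[
P_9=\bigl\{(x,h):\ x\in[0,c]^8,\ h>0,\ |x-cw|^2+h^2\geq1\ \text{ for all }w\in\mathcal H\bigr\}.
\]

\begin{prop}\label{prop:example}
The polytope $P_9$ has finite volume, and all its dihedral angles are $\pi/2$ or $\pi/4$.
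\end{prop}
\begin{proof}
Two vertical walls are orthogonal or parallel. The centers of two hemispheres are at squared distance $2$ or $4$, so the hemispheres are orthogonal or tangent. Each center is a vertex of the box $[0,c]^8$. A vertical wall therefore either passes through it or lies at distance $c$ from it, with the center on the inner side. The corresponding angles are $\pi/2$ and $\pi/4$.

Let $x\in[0,c]^8$. Reducing the integer coordinates of a point of $\mathcal H+2\mathbb Z^8$ modulo $2$ does not increase the distance from the corresponding lattice point to $x$. So the distance from $x$ to $E_8$ equals its distance to $c\mathcal H$. This distance is at most $1$, with equality only at deep holes of $E_8$, and the box contains finitely many of those. Thus $P_9$ has finitely many facets and finitely many points at infinity, and its volume is finite.
\end{proof}

Opposite vertical walls of $P_9$ are disjoint and have only even labels. Repeated doubling across them, as in \cite{Allcock}, gives infinitely many Coxeter polytopes in $\HH^9$ with labels $2$ and $4$.

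\section{The bounds \texorpdfstring{$n\leq9$}{n <= 9} and \texorpdfstring{$n\leq8$}{n <= 8}}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:even}]
Assume (H10) or (H9), and run the selection of Section~\ref{sec:selection}. By Proposition~\ref{prop:vertex} it ends at an edge $E$, and under (H9) it ends in case (a). By Proposition~\ref{prop:compact}, $E$ has an ideal endpoint. By Propositions~\ref{prop:one} and~\ref{prop:two}, its second endpoint is neither finite nor ideal. This contradicts Theorem~\ref{thm:faces}(iii).

So neither situation occurs. By Lemma~\ref{lem:facet}, $D(A)\leq9$ whenever $3\notin A$, and $D(A)\leq8$ if in addition $4\notin A$. The lower bounds are given by $P_9$ and by the right-angled $8$-polytope of \cite{PV}. Finally, Lemma~\ref{lem:facet} shows that the faces of $P_9$ are even Coxeter polytopes of every dimension from $2$ to $9$.
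\end{proof}

\begin{rem}
The absence of the label $3$ is used in two essential ways. It limits blocks to two nodes, and it allows weights that increase when a block is extended while staying comparable to $\sqrt{Q/|K|}$. The second property keeps every selected face a Coxeter polytope. When chains of simple edges are present, an extension can add a node of very small height, and these two requirements on the weights conflict. The argument therefore does not bound the dimension of an arbitrary Coxeter polytope. Whether that dimension can exceed $21$ remains open.
\end{rem}

\end{document}
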